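# A short proof of the coherent-state approximation for the Hartree equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Athanassoulis, Paul, Pezzotti and Pulvirenti proved that the semiclassical Hartree flow propagates a coherent state with an $L^2$ error $O(\sqrt\varepsilon)$. The known proofs rest on third-order weighted Sobolev bounds for the nonlinear solution, uniform in $\varepsilon$. We give a proof in which the only uniform a priori information about that solution is conservation of mass. The higher-order bounds are replaced by one scalar identity. A short additional argument improves the time dependence of the error from a double exponential to a single one.

## 1. Introduction

### The theorem

For $f\in L^2(\mathbb R^d)$ and $\varepsilon>0$, put
$$\psi^f_{qp}(x)=\varepsilon^{-d/4}f\Big(\frac{x-q}{\sqrt\varepsilon}\Big)e^{ip\cdot(x-q)/\varepsilon}.$$
We study the Hartree equation
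$$i\varepsilon\partial_t\Psi=-\frac{\varepsilon^2}{2}\Delta\Psi+\big(U+K*|\Psi|^2\big)\Psi,\qquad K(x)=\phi(|x|),\qquad \Psi(0)=\psi^{a_0}_{q_0p_0}.\tag{1}$$

Write $\|\cdot\|$ for the $L^2$ norm. Let $\Sigma^k$ be the space with norm $\|f\|_{\Sigma^k}=\sum_{|\mu|+|\nu|\le k}\|x^\mu\partial^\nu f\|$. The assumptions are those of [1].

- **(A1)** $a_0\in\Sigma^3$, $\|a_0\|=1$, and $\int x|a_0|^2dx=\int k|\widehat a_0|^2dk=0$.
- **(A2)** $\phi\in C^3_b(\mathbb R)$ is real and even.
- **(A3)** $U\in C^1(\mathbb R_+;C_b^3(\mathbb R^d))$ is real.

As in [1], where the constant depends on $\|U\|_{W^{3,\infty}}$, the bounds on the space derivatives of $U$ are taken to be uniform in $t$. If they are only locally uniform, everything below holds on each interval $[0,T]$, with constants depending on the bounds on that interval.

Let $\dot q=p$ and $\dot p=-\nabla U(q,t)$, with initial value $(q_0,p_0)$. Set
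$$\kappa=\phi''(0),\qquad A(t)=\kappa I+\nabla^2U(q(t),t),$$
and let $\beta$ solve the linear equation
$$i\partial_t\beta=-\tfrac12\Delta\beta+\tfrac12\,(x\cdot A(t)x)\,\beta,\qquad \beta(0)=a_0.\tag{2}$$
Finally, define
$$\mathcal L(t)=\int_0^t\Big(\frac{|p(s)|^2}2-U(q(s),s)-\phi(0)\Big)ds,\qquad \gamma(t)=-\frac\kappa2\int_0^t\|x\beta(s)\|^2ds.$$

**Theorem 1.** *Assume (A1)–(A3). There is a constant $C\ge1$ such that, for all $\varepsilon>0$ and $t\ge0$,*
$$\Big\|\Psi(t)-e^{i\mathcal L(t)/\varepsilon+i\gamma(t)}\psi^{\beta(t)}_{q(t)p(t)}\Big\|\le\sqrt\varepsilon\,\exp\big(Cte^{Ct}\big).\tag{3}$$
*The constant depends only on $d$, on $\|a_0\|_{\Sigma^3}$, and on the sup norms of the second and third space derivatives of $\phi$ and $U$.*

This contains the main theorem of [1], which has the same left side and the larger right side $C\sqrt\varepsilon\exp(Cte^{Ce^{Ct}})$.

**Theorem 2.** *The right side of (3) can be replaced by $Ce^{Ct}\sqrt\varepsilon$. In particular, for some $c>0$ the error tends to zero uniformly on the Ehrenfest time interval $0\le t\le c\log(1/\varepsilon)$.*

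### Previous work

The linear case $\phi=0$ is classical [4, 6, 7].

The nonlinear theorem is due to Athanassoulis, Paul, Pezzotti and Pulvirenti [1]. The longest part of their proof is Lemma 4.2, which bounds the rescaled exact solution in $\Sigma^3$, uniformly in $\varepsilon$. It is proved by commuting the equation with the operators $x^\mu\partial^\nu$ and inducting on the order.

The shortest treatment and the best bound that we know of are due to Cao and Carles [2, Proposition 2.7]. They obtain $C\sqrt\varepsilon\exp(e^{Ct})$, and hence convergence up to times $c\log\log(1/\varepsilon)$. They also allow non-radial kernels, uncentred profiles and smooth external potentials of quadratic growth. Their proof, given as a sketch, again passes through a $\Sigma^3$ bound for the exact solution. Carles [3] treats two wave packets on bounded time intervals, under stronger regularity assumptions in the present scaling.

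### What is new

1. **The uniform moment and derivative bounds for the nonlinear solution are removed from the proof of Theorem 1.** We never differentiate the nonlinear equation in $x$, and there is no induction. We need neither a propagator for the self-consistent potential nor a Cauchy theory for a nonlinear envelope equation. The replacement is Lemma 4, whose proof differentiates two scalar functions of time.
2. **The single exponential of Theorem 2** is, to our knowledge, new. It follows from the same lemma. Its proof, in Section 4, is not needed for Theorem 1.

Here is the idea. Let $a$ be the rescaled solution, $b$ its approximation, and $h=a-b$. As in the linear theory, we let the Taylor remainder act on $b$, so that only $b$ needs three moments. The nonlinearity then requires a bound on $\|h\|+\|xh\|^2$. Estimating $xh$ in the same way as $h$ would cost a fourth moment of $b$, which is not available. Instead we compare the harmonic oscillator energies of $a$ and $b$. Their difference equals the energy of $h$ up to $O(\|h\|)$, and its time derivative is easy to bound.

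This is a relative energy argument in the spirit of Dafermos [5]. Knowles and Pickl [8] use an energy difference for a similar purpose in the mean-field limit. The material in Section 2 is standard and is included to make the proof complete.

## 2. Setting

**Conventions.** The letter $C$ denotes constants with the dependence stated in Theorem 1. The letter $M=M(t)$ denotes functions of the form $Ce^{Ct}$. Both may change from line to line. Products and time integrals of such functions are again bounded by such functions.

The inner product is antilinear in its first argument, and $\langle x\rangle=(1+|x|^2)^{1/2}$. We call $u$ *regular* if $u\in C(\mathbb R_+;\Sigma^2)\cap C^1(\mathbb R_+;L^2)$.

We use two standard existence facts. Neither contains an estimate beyond conservation of mass, and both are proved in the Appendix.

- **(F1)** For each fixed $\varepsilon$, equation (1) has a unique solution in $C(\mathbb R_+;L^2)$. It is regular, and $\|\Psi(t)\|=1$.
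- **(F2)** Equation (2) has a unitary propagator $S(t)$. For $f$ in the Schwartz space $\mathcal S$, the map $t\mapsto S(t)f$ is $C^1$ with values in $\mathcal S$.

### Rescaling

Define $a$ by $\Psi(t)=e^{i\mathcal L(t)/\varepsilon}\psi^{a(t)}_{q(t)p(t)}$. Since $q,p,\mathcal L$ are $C^1$, the function $a$ is regular. The map $f\mapsto\psi^f_{qp}$ is unitary, so $\|a\|=1$ and the left side of (3) equals $\|a-e^{i\gamma}\beta\|$.

Put $y=(x-q)/\sqrt\varepsilon$. Up to a common factor, $i\varepsilon\partial_t\Psi$ and $-\frac{\varepsilon^2}2\Delta\Psi$ equal, respectively,
$$i\varepsilon\partial_ta-i\sqrt\varepsilon\,p\cdot\nabla a+\big(|p|^2-\dot{\mathcal L}-\sqrt\varepsilon\,\dot p\cdot y\big)a\qquad\text{and}\qquad-\tfrac\varepsilon2\Delta a-i\sqrt\varepsilon\,p\cdot\nabla a+\tfrac12|p|^2a.$$
Renaming $y$ as $x$, we find that (1) becomes
$$i\partial_ta=Ha,\qquad H=-\tfrac12\Delta+W,\qquad W=U_\varepsilon+K_\varepsilon*|a|^2,\qquad a(0)=a_0,\tag{4}$$
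where
$$U_\varepsilon=\frac{U(q+\sqrt\varepsilon x,t)-U(q,t)-\sqrt\varepsilon\,x\cdot\nabla U(q,t)}{\varepsilon},\qquad K_\varepsilon=\frac{\phi(\sqrt\varepsilon|x|)-\phi(0)}{\varepsilon}.$$
Their limits as $\varepsilon\to0$ are $U_0=\frac12x\cdot\nabla^2U(q,t)x$ and $K_0=\frac\kappa2|x|^2$. The potential in (2) is $U_0+K_0$.

Since $\phi$ is even, $\phi'(0)=0$. At $|x|=r>0$ the Hessian of $K$ has radial eigenvalue $\phi''(r)$ and tangential eigenvalues $\phi'(r)/r$. These are bounded by $\sup|\phi''|$ and tend to $\kappa$ as $r\to0$. Thus $K\in C_b^2(\mathbb R^d)$. Taylor's formula gives, for $G=U$ and for $G=K$,
$$|\nabla^jG_\varepsilon|\le C|x|^{2-j}\quad(j=0,1,2),\qquad|\nabla^j(G_\varepsilon-G_0)|\le C\sqrt\varepsilon\,|x|^{3-j}\quad(j=0,1).\tag{5}$$
Because $\|a\|=1$, it follows that
$$|\nabla^2W|\le C,\qquad|\nabla W|\le C\big(|x|+\|xa\|\big).\tag{6}$$

### The linear profile

**Lemma 3.** *The function $\beta$ is regular, $\|\beta(t)\|_{\Sigma^3}\le M(t)$, and $\int x|\beta|^2dx=0$ for all $t$.*

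*Proof.* Let $Z=(x,-i\nabla)$, viewed as a column of $2d$ operators, and let $H_0(t)$ be the Hamiltonian in (2). Then
$$i[H_0,Z]=BZ,\qquad B(t)=\begin{pmatrix}0&I\\-A(t)&0\end{pmatrix}.$$
Let $\dot\Phi=B\Phi$ with $\Phi(0)=I$, so that $|\Phi|\le M$. For $f,g\in\mathcal S$, the vector $z=\langle Sf,ZSg\rangle$ solves $\dot z=Bz$. Hence
$$Z_jS(t)=\sum_k\Phi_{jk}(t)\,S(t)Z_k\quad\text{on }\mathcal S.$$
Using this at most three times gives $\|S(t)f\|_{\Sigma^3}\le M\|f\|_{\Sigma^3}$. By density the bound extends to $\Sigma^3$, and $\beta\in C(\mathbb R_+;\Sigma^3)$. Equation (2) then shows that $\beta$ is regular. Finally, $\langle\beta,Z\beta\rangle=\Phi\langle a_0,Za_0\rangle=0$ by (A1). ∎

## 3. Proof of Theorem 1

Let
$$N=-\Delta+|x|^2,\qquad E(u)=\langle u,Nu\rangle=\|\nabla u\|^2+\|xu\|^2.$$
Let $\theta(t)$ be a real $C^1$ function with $\theta(0)=0$. For Theorem 1 only $\theta=\gamma$ is needed. Put
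$$b=e^{i\theta}\beta,\qquad h=a-b,\qquad R_\theta=W-U_0-K_0+\dot\theta,$$
and measure the error by
$$\rho_\theta=\|h\|+E(h).$$
The first term is linear in $h$ and the second is quadratic. We have $\|h\|\le2$ and $h(0)=0$. By (2) and (4),
$$i\partial_tb=Hb-R_\theta b,\qquad i\partial_th=Hh+R_\theta b.\tag{7}$$

**Lemma 4 (stability).** *With $M$ independent of $\theta$,*
$$\rho_\theta(t)\le M(t)\int_0^t\|R_\theta\beta\|\,ds.$$

*Proof.* Write $R=R_\theta$ and $r(t)=\int_0^t\|Rb\|\,ds=\int_0^t\|R\beta\|\,ds$. By (7),
$$\frac d{dt}\|h\|^2=2\operatorname{Im}\langle h,Rb\rangle\le2\|h\|\,\|Rb\|,$$
so $\|h\|\le r$.

It remains to bound $E(h)$. Every operator $\Lambda$ that is symmetric on $\Sigma^2$ satisfies
$$\langle a,\Lambda a\rangle-\langle b,\Lambda b\rangle=\langle h,\Lambda h\rangle+2\operatorname{Re}\langle h,\Lambda b\rangle.\tag{8}$$
Let $D=E(a)-E(b)$. Taking $\Lambda=N$ and using Lemma 3, we get
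$$E(h)\le D+M\|h\|.\tag{9}$$

We now differentiate $D$. For regular $u$,
$$E(u(t))-E(u(s))=\operatorname{Re}\big\langle N(u(t)+u(s)),\,u(t)-u(s)\big\rangle,$$
and therefore $\frac d{dt}E(u)=2\operatorname{Im}\langle Nu,i\partial_tu\rangle$. Write $H=\frac12N+w$, where $w=W-\frac12|x|^2$. Integration by parts gives
$$2\operatorname{Im}\langle Nu,Hu\rangle=\langle u,Tu\rangle,\qquad Tu=i[H,N]u=i\big(2\nabla w\cdot\nabla u+(\Delta w)u\big),\tag{10}$$
and shows that $T$ is symmetric. Both statements extend from test functions to $\Sigma^2$, because at each time $N$, $H$ and $T$ are bounded from $\Sigma^2$ to $L^2$. By (4), (7), and (8) with $\Lambda=T$,
$$\dot D=\langle h,Th\rangle+2\operatorname{Re}\langle h,Tb\rangle+2\operatorname{Im}\langle Nb,Rb\rangle.\tag{11}$$

From (6) we have the pointwise bound
$$|Tu|\le C\big(|x|+\|xa\|\big)|\nabla u|+C|u|.\tag{12}$$
By Cauchy–Schwarz, the sum of the first two terms of (11) is therefore at most
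$$C\|xh\|\,\|\nabla h\|+C\|h\|\Big(1+\|b\|_{\Sigma^2}+\|xa\|\big(\|\nabla h\|+\|\nabla b\|\big)\Big).$$
Since $\|xa\|\le\|xh\|+\|xb\|$, we have $\|xa\|(\|\nabla h\|+\|\nabla b\|)\le E(h)+E(b)$. Using $\|h\|\le2$ and Lemma 3, we obtain
$$\dot D\le C\,E(h)+M\big(\|h\|+\|Rb\|\big).$$
Integrate this from $D(0)=0$, and use (9) and $\|h\|\le r$. Since $r$ is nondecreasing,
$$E(h(t))\le M(t)\,r(t)+C\int_0^tE(h(s))\,ds.$$
Gronwall's lemma gives $E(h(t))\le e^{Ct}M(t)\,r(t)$. ∎

**Lemma 5 (consistency).** *For every $\theta$ as above,*
$$|R_\gamma(x,t)|\le M(t)\big(\sqrt\varepsilon+\rho_\theta(t)\big)\langle x\rangle^3.$$

*Proof.* The density $|b|^2=|\beta|^2$ has mass one and mean zero. Hence
$$K_0*|b|^2=\tfrac\kappa2|x|^2+\tfrac\kappa2\|x\beta\|^2=K_0-\dot\gamma,$$
and so
$$R_\gamma=(U_\varepsilon-U_0)+(K_\varepsilon-K_0)*|b|^2+K_\varepsilon*\big(|a|^2-|b|^2\big).$$
Use (5), Lemma 3 and the inequality $|x-y|\le\langle x\rangle\langle y\rangle$. The first two terms are at most $M\sqrt\varepsilon\langle x\rangle^3$ in absolute value. The third is at most
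$$C\langle x\rangle^2\int\langle y\rangle^2\big(2|b||h|+|h|^2\big)dy\le C\langle x\rangle^2\big(M\|h\|+\|h\|^2+\|xh\|^2\big)\le M\rho_\theta\langle x\rangle^2.\qquad∎$$

**Proof of Theorem 1.** Take $\theta=\gamma$. Since $\|\langle x\rangle^3\beta\|\le M$, Lemmas 4 and 5 give
$$\rho_\gamma(t)\le M(t)\int_0^t\big(\sqrt\varepsilon+\rho_\gamma(s)\big)ds.$$
The function $\rho_\gamma$ is continuous and $M$ is increasing. Gronwall's lemma on $[0,t]$ therefore yields $\sqrt\varepsilon+\rho_\gamma(t)\le\sqrt\varepsilon\,e^{tM(t)}$. As $\|a-e^{i\gamma}\beta\|\le\rho_\gamma$, this proves (3). ∎

## 4. Proof of Theorem 2

The second exponential in (3) arises because $\rho_\gamma$ feeds back into $R_\gamma$. To avoid this, we first apply Lemma 4 with the phase
$$\theta(t)=-\int_0^tW(0,s)\,ds,$$
for which $R_\theta(0,t)=0$. Afterwards we compare $\theta$ with $\gamma$.

**Step 1: the centre of mass.** By (10) and (12),
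$$\frac d{dt}E(a)=\langle a,Ta\rangle\le C\big(\|xa\|\,\|\nabla a\|+1\big)\le C\big(E(a)+1\big),$$
so $E(a)\le M$.

Let $X=\langle a,xa\rangle$. The computation leading to (10), with $x$ and $-i\nabla$ in place of $N$, gives Ehrenfest's equations
$$\dot X=\langle a,-i\nabla a\rangle,\qquad\ddot X=-\int\nabla W\,|a|^2dx.$$
Since $\nabla K_\varepsilon$ is odd, the self-interaction contributes nothing to the last integral. (The analogous cancellation for the limiting profile appears in [2, Remark 2.6].) Thus
$$\ddot X+\nabla^2U(q(t),t)X=-\int\nabla(U_\varepsilon-U_0)\,|a|^2dx.$$
By (5), the right side has size at most $C\sqrt\varepsilon E(a)\le M\sqrt\varepsilon$. The matrix $\nabla^2U$ is bounded, and $X(0)=\dot X(0)=0$ by (A1). Hence $|X|\le M\sqrt\varepsilon$.

**Step 2: the error up to a phase.** Since $\nabla K_0*|a|^2=\nabla K_0-\kappa X$,
$$\nabla R_\theta=\nabla(U_\varepsilon-U_0)+\nabla(K_\varepsilon-K_0)*|a|^2-\kappa X.$$
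By (5) and Step 1, $|\nabla R_\theta|\le M\sqrt\varepsilon\langle x\rangle^2$. Integrating along the segment from $0$ to $x$ gives $|R_\theta|\le M\sqrt\varepsilon\langle x\rangle^3$. Lemmas 3 and 4 now give $\rho_\theta\le M\sqrt\varepsilon$.

**Step 3: the phase.** By Lemma 5 at $x=0$ and Step 2,
$$|\dot\gamma-\dot\theta|=|R_\gamma(0,t)|\le M\big(\sqrt\varepsilon+\rho_\theta\big)\le M\sqrt\varepsilon.$$
Since $\gamma(0)=\theta(0)=0$, we conclude that
$$\|a-e^{i\gamma}\beta\|\le\rho_\theta+|\gamma-\theta|\le M\sqrt\varepsilon.\qquad∎$$

## Appendix: the two existence facts

**Proof of (F1).** Here $\varepsilon$ is fixed, and constants may depend on it and on the full $C^2_b$ norms of the potentials. Let $k\in\{0,2\}$.

The free group $e^{is\Delta/2}$ commutes with $\nabla$ and satisfies $xe^{is\Delta/2}=e^{is\Delta/2}(x-is\nabla)$. It is therefore a strongly continuous group on $\Sigma^k$.

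We have $\|K*(f\bar g)\|_{C_b^2}\le\|K\|_{C_b^2}\|f\|\,\|g\|$, and multiplication by a $C^2_b$ function is bounded on $\Sigma^k$. Hence $F(t,f)=(U(\cdot,t)+K*|f|^2)f$ is continuous in $t$, is Lipschitz in $f$ on bounded subsets of $\Sigma^k$, and satisfies
$$\|F(t,f)\|_{\Sigma^k}\le C\big(1+\|f\|^2\big)\|f\|_{\Sigma^k}.$$

Picard iteration in Duhamel's formula gives a local solution that is continuous in $\Sigma^2$ and unique among solutions continuous in $L^2$. By the equation, it is $C^1$ in $L^2$. Its mass is conserved because the potential is real. The last display is then a linear bound along the solution, which rules out blow-up in finite time. ∎

**Proof of (F2).** We use the classical lens transform. Given $t_0$, let the matrix $Y$ solve $\ddot Y=-AY$ with $Y(t_0)=I$ and $\dot Y(t_0)=0$. It is invertible on $[t_0,t_0+\tau]$, where $\tau>0$ depends only on $\sup|A|$. The matrix $\Gamma=\dot YY^{-1}$ satisfies $\dot\Gamma+\Gamma^2+A=0$. It is symmetric, because $Y^{\mathsf T}\dot Y-\dot Y^{\mathsf T}Y$ is constant and vanishes at $t_0$.

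For $f\in\mathcal S$, solve
$$i\partial_tv=-\tfrac12\nabla\cdot\big(Y^{-1}Y^{-\mathsf T}\nabla v\big),\qquad v(t_0)=f,$$
by the Fourier transform. Substitution shows that
$$u(x,t)=(\det Y)^{-1/2}\,e^{ix\cdot\Gamma x/2}\,v(Y^{-1}x,t)$$
solves the equation in (2) with $u(t_0)=f$. The map $f\mapsto u(t)$ is an $L^2$-isometric bijection of $\mathcal S$, and $u$ is $C^1$ with values in $\mathcal S$.

Composing these maps over consecutive intervals and extending to $L^2$ defines $S(t)$. Any solution in $C(\mathbb R_+;L^2)$ has constant inner product with $S(t)f$ for every $f\in\mathcal S$, which gives uniqueness. ∎
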